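\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{question}{Question}

\begin{document}

\title[Reduced representations with isometric orbit spaces]{Reduced representations are not determined by their orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two reduced representations of compact Lie groups on $\R^{20}$ that have isometric orbit spaces and are not orbit equivalent, even after restriction to the identity components. This answers a question of Gorodski and Lytchak.
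\end{abstract}

\maketitle

\section{Introduction and statement of results}

Many orthogonal representations $(G,V)$ of compact Lie groups can share the same metric space $V/G$. The adjoint representation, for instance, has the same orbit space as the Weyl group acting on a Cartan subalgebra. The usual way of dealing with this ambiguity is to pass to a group that is as small as possible. Two representations are \emph{quotient equivalent} if their orbit spaces are isometric, and a representation is \emph{reduced} if $\dim G$ is minimal in its quotient equivalence class. Two representations are \emph{orbit equivalent} if some isometry between the vector spaces takes orbits onto orbits.

Gorodski and Lytchak began the systematic study of these notions in \cite{GL}. The first of the basic problems listed at the end of their introduction asks whether the smallest model is unique \cite[Question 1.2]{GL}:

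\begin{question}
Must two effective, reduced, quotient equivalent representations be orbit equivalent?
\end{question}

The known partial answers are positive. This is so for finite groups \cite{Sw}, and therefore in the classes of polar representations. By \cite[Theorem 1.6]{GL}, it is also so in any class that contains one representation whose identity component is irreducible and another whose identity component is reducible. In a related direction, Mendes \cite{Men} proved that every isometry in the identity component of the isometry group of $V/G$ lifts to $V$.

We show that the general answer is negative.

\begin{theorem}\label{thm:A}
There are compact groups $G_1,G_2\subset\OO(20)$ of dimension $12$ such that
\begin{enumerate}[\rm (i)]
\item $\R^{20}/G_1$ and $\R^{20}/G_2$ are isometric;
\item both representations are reduced;
\item the identity components $G_1^0$ and $G_2^0$ are not orbit equivalent, and hence neither are $G_1$ and $G_2$.
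\end{enumerate}
\end{theorem}

There is not even a uniform bound on the number of smallest models.

\begin{cor}\label{cor:many}
For every $r\geq 1$, some quotient equivalence class contains $r+1$ effective reduced representations, no two of which have orbit equivalent identity components.
\end{cor}

Our groups are disconnected and act reducibly. We do not decide the question for connected groups or for irreducible representations.

The hard part of Theorem \ref{thm:A} is (ii), which is a statement about every representation with the given orbit space. For it we use the method by which Gonz\'alez-\'Alvaro and Guijarro \cite{GG} bound the fiber dimension of a positively curved Riemannian submersion. They count the zeros of a Lagrangian of Jacobi fields along a horizontal geodesic twice, in the total space and in the base. In our setting the total space is a round sphere, so the first count is exact. The second count has a new term for each \emph{face}, that is, each codimension one stratum of the base. This term is the \emph{multiplicity} of the face, the amount by which the dimension of the orbits drops there. The outcome is the following formula.

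\begin{theorem}\label{thm:B}
Let $\Sigma$ be the orbit space of the unit sphere of a representation, with $\dim\Sigma\geq 1$ and faces $F_1,\dots,F_r$. There are positive rational numbers $c_0,\dots,c_r$ such that every representation $(G,V)$ with $S(V)/G$ isometric to $\Sigma$ satisfies
\[
\dim V=c_0+c_1m_1+\dots+c_rm_r,
\]
where $m_i$ is its multiplicity on $F_i$.
\end{theorem}

This extends \cite[Proposition 1.1]{GL}, which compares dimensions when one of the representations has no face of positive multiplicity. The splitting of the index behind it comes from \cite{Lyt} and \cite{LT}, and was applied to isometries between quotients in \cite{GL} and \cite{AR}. Our examples combine two known constructions. One is the reduction by principal isotropy groups \cite{LR}, \cite{Str}. The other is composition with Hopf maps, as in Radeschi's foliations \cite{Rad}.

Section \ref{sec:prelim} contains the background on Jacobi fields and orbit spaces. In section \ref{sec:index} we compute the index and rule out certain multiplicities on two small cones. Sections \ref{sec:A} and \ref{sec:B} prove Theorems \ref{thm:A} and \ref{thm:B}.

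\section{The Jacobi equation and orbit spaces}\label{sec:prelim}

\subsection{The transverse Jacobi equation}
Consider the normal Jacobi fields along a geodesic, with the symplectic form $\ip{J_1}{J_2'}-\ip{J_1'}{J_2}$. For an isotropic subspace $W$, let $\ind_W(t)$ be the dimension of $\{J\in W:J(t)=0\}$, and let $\ind_WI$ be the sum of these numbers over an interval $I$. Wilking \cite{Wil} showed that
\[
\overline{W}(t)=\{J(t):J\in W\}\oplus\{J'(t):J\in W,\ J(t)=0\}
\]
depends smoothly on $t$. Write $J^\perp$ for the component of $J$ orthogonal to $\overline{W}$. If $L\supset W$ is a Lagrangian, the fields $J^\perp$ with $J\in L$ form a Lagrangian $L/W$ of his transverse Jacobi equation. By \cite[Lemma 3.1]{Lyt}, on every interval
\begin{equation}\label{eq:sum}
\ind_L=\ind_W+\ind_{L/W}.
\end{equation}

\subsection{Faces and multiplicities}
A \emph{realization} of a metric space $X$ is a representation $(G,V)$ of a compact Lie group together with an isometry $V/G\to X$.

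Suppose that $(G,V)$ has no nonzero fixed vectors. For $a,b\in V$,
\begin{equation}\label{eq:cosine}
|a|^2+|b|^2-d(Ga,Gb)^2=2\max_{g\in G}\ip{ga}{b},
\end{equation}
and the mean of $\ip{ga}{b}$ over $G$ is zero. Hence $S(V)/G$ has diameter at most $\pi/2$ and $V/G$ contains no line. Thus no realization of $V/G$ has nonzero fixed vectors. All realizations also have the same origin, since it is the only point whose tangent cone contains no line.

The next lemma is well known; compare \cite[section 5]{GL}.

\begin{lem}\label{lem:split}
Let $(G,V)$ and $(G',V')$ realize the same space, and assume that there are no nonzero fixed vectors. For every invariant orthogonal splitting $V=E_1\oplus E_2$ there is an invariant orthogonal splitting $V'=E_1'\oplus E_2'$ with $E_i'/G'=E_i/G$.
\end{lem}

\begin{proof}
The quantity \eqref{eq:cosine} vanishes exactly when $b\perp Ga$, so orthogonality of orbits is a metric property. Let $E_i'$ be the preimage of $E_i/G$ in $V'$. Then each of $E_1'$, $E_2'$ is the orthogonal complement of the other.
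\end{proof}

We will use the following consequences of the slice theorem (see \cite[section 2]{GL}). Let $X$ be the orbit space of a Euclidean space or a round sphere, with $\dim X=n$. The tangent cone $T_pX$ is the orbit space of the slice representation over $p$. It splits uniquely as $\R^j\times D$, where $D$ contains no line, and the complement of the fixed vectors in the slice realizes $D$.

The point $p$ is \emph{principal} if $T_pX=\R^n$. The \emph{faces} are the connected components of the set where $T_pX$ is a half-space. Near a face, $X$ is a Riemannian manifold with totally geodesic boundary. Over a face $F$ the slice is $\R^{n-1}\oplus\R^{m+1}$, and the isotropy group acts trivially on the first summand and transitively on the unit sphere of the second. The number $m=m_F\geq0$ is constant along $F$ and is its multiplicity.

Faces depend only on the metric, while multiplicities depend on the realization. Near the origin, the exponential map takes each face of $T_pX$ into a face of $X$, and the multiplicity of the slice representation on the former equals the multiplicity on the latter.

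\subsection{Trajectories}
Let $\Sigma$ be the orbit space of a round sphere, with $n=\dim\Sigma\geq1$. Call a unit speed horizontal geodesic $\gamma$ \emph{good} if its projection $\bg$ starts at a principal point and contains only principal points and points of faces. In that case we call $\bg$ a \emph{trajectory}.

\begin{lem}\label{lem:traj}
Good geodesics cross the preimages of the faces transversally. The trajectories depend only on the metric of $\Sigma$, and each is determined by its initial vector. These vectors form an open and dense subset of the unit tangent bundle of the principal part. Every face is met by some trajectory at a time in $(0,\pi]$.
\end{lem}

\begin{proof}
Let $\gamma$ be horizontal with $\bg(0)$ principal. At a time when $\bg$ lies in a face, write $\gamma'=(a,b)\in\R^{n-1}\oplus\R^{m+1}$. If $b=0$, the nonprincipal isotropy group would fix all of $\gamma$, including $\gamma(0)$. So $b\neq0$, and the backward and forward directions of $\bg$ are $(-a,|b|)$ and $(a,|b|)$. Thus $\bg$ is a geodesic of the principal part that is reflected at the faces. The metric determines it until it reaches a stratum of codimension at least two.

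Those strata form a closed set, which gives openness. The initial vectors of the curves that reach them form a semialgebraic set of dimension at most $(n-2)+(n-1)+1$, counting the point reached, the direction there and the time. This is less than $2n-1$, which gives density. Finally, hitting a given face transversally after a short time is a nonempty open condition.
\end{proof}

\section{Computing the index}\label{sec:index}

\subsection{The dimension count}
For a trajectory $\bg$ and a face $F$, let $n_F(\bg)$ be the number of $t\in(0,\pi]$ with $\bg(t)\in F$.

\begin{prop}\label{prop:index}
For each trajectory $\bg$ in $\Sigma$ there is an integer $h(\bg)\geq0$ such that every representation with $S(V)/G=\Sigma$ satisfies
\[
\dim V=2+h(\bg)+\sum_F n_F(\bg)\,m_F.
\]
\end{prop}

\begin{proof}
Lift $\bg$ to a good geodesic $\gamma$ in $S(V)$. Let $L$ be the Lagrangian of normal Jacobi fields that come from variations by geodesics orthogonal to the orbit $G\gamma(0)$. Diagonalizing the shape operator of this orbit gives a basis of $L$ made of fields $(\cos t-\lambda_i\sin t)e_i$ and $(\sin t)e_j$, where all the vectors $e_i,e_j$ are orthonormal. Each field vanishes once in $(0,\pi]$, so
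\[
\ind_L(0,\pi]=\dim V-2.
\]

Let $W\subset L$ consist of the action fields restricted to $\gamma$. The isotropy group of $\gamma(0)$ fixes $\gamma$, so $\dim W$ is the dimension of a principal orbit. Therefore $\ind_W(t)=\dim W-\dim G\gamma(t)$, and
\[
\ind_W(0,\pi]=\sum_F n_F(\bg)\,m_F .
\]

By \eqref{eq:sum}, it remains to see that $h(\bg):=\ind_{L/W}(0,\pi]$ does not depend on the representation. Identify vectors $e\perp\bg'(0)$ at $\bg(0)$ with their horizontal lifts, and put $J_e(t)=(\sin t)e$. Then $e\mapsto J_e^\perp$ is a linear isomorphism onto $L/W$. For a unit vector $e$ and small $\theta$, let $\bg_\theta$ be the trajectory with initial vector $\cos\theta\,\bg'(0)+\sin\theta\,e$. When $\bg(t)$ is principal, $J_e^\perp(t)$ is the horizontal part of $J_e(t)$, and hence
\begin{equation}\label{eq:norm}
|J_e^\perp(t)|=\bigl|\partial_\theta|_{\theta=0}\,\bg_\theta(t)\bigr|.
\end{equation}
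Such times are dense. By continuity, the metric of $\Sigma$ determines $|J_e^\perp(t)|$ for all $e$ and $t$, and so it determines $h(\bg)$.
\end{proof}

In particular, two representations with the same $\Sigma$ and with multiplicities $m_F$ and $m_F'$ satisfy
\begin{equation}\label{eq:compare}
\dim V'-\dim V=\sum_F n_F(\bg)\,(m_F'-m_F)
\end{equation}
for every trajectory $\bg$.

\subsection{Bases of curvature four}\label{sub:hopf}
Let $C_k$ be the Euclidean cone over the sphere $S^k(1/2)$ of curvature $4$. We identify it with $\R^{k+1}$ so that points at distance $r$ from the vertex have norm $r^2$. The group $\OO(k+1)$ acts on it by isometries, and linear subspaces of dimension $l+1\geq2$ are convex copies of $C_l$. Since $S^k(1/2)$ has diameter $\pi/2$, shortest paths between nonzero points avoid the vertex.

The quadratic Hopf maps give isometries
\[
\R^2/\{\pm1\}=C_1,\qquad \C^2/\U(1)=C_2,\qquad \HH^2/\Sp(1)=C_4.
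\]
We refer to $\{\pm1\}$, $\U(1)$ and $\Sp(1)$ as the \emph{Hopf groups}. They are normal in
\[
\calN_1=\OO(2),\qquad \calN_2=\U(2)\rtimes\Z_2,\qquad \calN_4=\Sp(2)\Sp(1),
\]
where $\Z_2$ acts by complex conjugation. The groups $\calN_k$ induce on the three cones the groups $\OO(2)$, $\OO(3)$ and $\SO(5)$ respectively.

Let $\Gamma=\Z_2\times\Z_2$ act on $C_k$ by changing the signs of two coordinates. For $k\geq2$ the quotient $C_k/\Gamma$ has two faces.

\begin{prop}\label{prop:four}
If $k\geq 2$ and $(H,E)$ realizes $C_k/\Gamma$ with multiplicities $m$ and $m'$, then $\dim E=2(k+m+m')$.
\end{prop}

\begin{proof}
The trajectories in $S^k(1/2)/\Gamma$ are images of great circles, which have length $\pi$ and cross each mirror twice. By \eqref{eq:norm}, $|J_e^\perp(t)|=\frac12|\sin 2t|$ for every unit vector $e$, so $h=2(k-1)$. Now apply Proposition \ref{prop:index}.
\end{proof}

\subsection{Two obstructions}

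\begin{prop}\label{prop:first}
No realization of $C_3/\Gamma$ has both multiplicities equal to zero.
\end{prop}

\begin{proof}
By Proposition \ref{prop:four} it would have dimension $6$. We would get a Riemannian submersion from an open subset of the unit sphere $S^5$ onto a $3$-manifold of curvature $4$. At any point, O'Neill's tensor is a linear map $\Lambda^2\R^3\to\R^2$ and has a kernel. All bivectors in $\R^3$ are decomposable, so some plane in the base has curvature $1$, a contradiction.
\end{proof}

Write the points of $\R^2\times C_2$ as $(w;z,s)$, with $w,z\in\R^2$ and $s\in\R$. Let $\OO(2)$ act diagonally on $(w,z)$, let $\OO(1)$ act on $s$, and put
\[
D=(\R^2\times C_2)/(\OO(2)\times\OO(1)).
\]
This cone has dimension $4$. Let $D'$ be the face where $w,z$ span a line and $s\neq0$. Let $D''$ be the face where $w,z$ are independent and $s=0$.

\begin{prop}\label{prop:second}
No realization of $D$ has multiplicity $1$ on $D'$ and $0$ on $D''$.
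\end{prop}

\begin{proof}
Suppose that $(H,E)$ is such a realization. Lifting through the Hopf map realizes $D$ on $\R^2\oplus\C^2$ without nonzero fixed vectors. By Lemma \ref{lem:split}, $E=E_1\oplus E_2$, where $E_1/H$ is the ray $\{z=0,\ s=0\}$ and $E_2/H$ is the two-dimensional wedge $\{w=0\}$.

Take $0\neq e_1\in E_1$. Its orbit is a sphere in $E_1$, so its slice is $\R e_1\oplus E_2$. The tangent cone of $D$ at this point is $\R\times C_2/\Gamma$, with faces leading into $D'$ and $D''$. Hence
\begin{equation}\label{eq:E2}
E_2/H_{e_1}=C_2/\Gamma,
\end{equation}
and Proposition \ref{prop:four} gives $\dim E_2=6$.

Next take $e_2\in E_2$ over an interior point of the wedge. Its slice in $E$ has dimension $2+\dim E_1$. This point lies on $D'$, so the slice also has dimension $3+2$. Hence $\dim E_1=3$.

Thus $H^0$ acts on $E_1$ as $\SO(3)$. We can write $H^0=QN$ with commuting connected factors, where $Q$ is locally isomorphic to $\SO(3)$ and $N$ acts trivially on $E_1$. The identity component of $H_{e_1}$ is $TN$, for a circle $T\subset Q$. By \eqref{eq:E2}, the principal orbits of $TN$ in $E_2$ have dimension $3$, and the principal part of $E_2/TN$ is not flat. Since $E_2/QN$ has dimension $2$, the group $Q$ acts nontrivially on $E_2$. The possible $Q$-modules are the following.
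\begin{enumerate}
\item $\R^5\oplus\R$, or two copies of the standard $\R^3$. Then $N$ acts trivially or through $\SO(2)$, and the orbits of $TN$ have dimension at most $2$.
\item The standard $\R^3$ plus a trivial $\R^3$. Then $T$ acts only on the first summand and $N$ only on the second. Connected subgroups of $\SO(3)$ have flat orbit spaces, so $E_2/TN$ is flat.
\item $\R^4$ plus a trivial $\R^2$. Then $N$ acts through $\Sp(1)\times\SO(2)$. If its image contains $\Sp(1)$, the orbits of $TN$ are products of round spheres and points. Otherwise $TN$ acts as a torus with three-dimensional orbits, that is, as a maximal torus of $\SO(6)$. In both cases $E_2/TN$ is flat.
\end{enumerate}
Each case gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We first define the orbit space as a quotient of a product of cones. One factor is $C_5$, which is not the base of a Hopf map. We then cut this factor down to $C_4$ in two different ways.

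\subsection{The orbit space}
Identify $\R^3$ with the imaginary quaternions and $\R^4$ with $\HH$. Let
\[
Y=C_5\times\R^4\times C_2\times C_4,
\]
and write its points as $(u,w;\,q;\,y;\,z,s)$, with $u,w,y,z\in\R^3$, $q\in\HH$ and $s\in\R^2$. The group $K=K_1\times K_2\times K_3$ acts isometrically on $Y$ as follows.
\begin{itemize}
\item $K_1=\SO(4)\times\{\pm1\}$ acts on $(u,q,y)$. Representing elements of $\SO(4)$ by pairs of unit quaternions,
\[
(a,b,\varepsilon)\cdot(u,q,y)=(\varepsilon\,au\bar a,\ aq\bar b,\ \varepsilon\,by\bar b).
\]
\item $K_2=\OO(3)$ acts diagonally on $(w,z)$.
\item $K_3=\OO(2)$ acts on $s$.
\end{itemize}
Put $X=Y/K$. We call a point of $Y$ \emph{generic} if
\begin{enumerate}[(g1)]
\item $u$ and $qy\bar q$ are linearly independent,
\item $w$ and $z$ are linearly independent,
\item $s\neq0$.
\end{enumerate}
Generic points form an open and dense subset of the smooth part of $Y$.

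Let $\tau_1=(\mathbf i,\mathbf i,-1)\in K_1$. It is an involution, and its fixed set is given by $u,y\in\operatorname{span}(\mathbf j,\mathbf k)$ and $q\in\operatorname{span}(1,\mathbf i)$. Choose reflections $\tau_2\in K_2$ and $\tau_3\in K_3$. Every orbit contains a point fixed by all three $\tau_i$. For $\tau_1$, first make $q$ real and then rotate $u$ and $y$ into the required plane.

The stabilizer in $K_1$ of a quaternion $q\neq0$ is a copy of $\OO(3)$, acting in the standard way on $u$ and on $qy\bar q$. It follows that the isotropy group of a generic point is the product of one subgroup of order two in each $K_i$, conjugate to $\langle\tau_i\rangle$. So generic orbits are principal, and $\dim X=18-10=8$.

For $I\subset\{1,2,3\}$, let $Y_I$ be the common fixed set of the $\tau_i$ with $i\in I$, and let $Z_I$ be their centralizer in $K$. The next lemma is the principal isotropy reduction. We include its proof because $Y$ is singular.

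\begin{lem}\label{lem:reduce}
The natural map $Y_I/Z_I\to X$ is an isometry.
\end{lem}

\begin{proof}
The map is onto and does not increase distances. Let $p,p'\in Y_I$ be generic. A shortest path from $p$ to $Kp'$ stays in the smooth part of $Y$ and is normal to the principal orbit $Kp$. Hence it is fixed by $\tau_i$ for each $i\in I$. Its endpoint $kp'$ is then fixed by both $\tau_i$ and $k\tau_ik^{-1}$. The isotropy group of $kp'$ in $K_i$ has order two, so these elements agree and $k\in Z_I$. Thus distances between generic points are preserved, and such points are dense in $Y_I$.
\end{proof}

\subsection{The two representations}
We have
\[
Y_{\{2,3\}}=C_4\times\R^4\times C_2\times C_2,\qquad
Y_{\{1\}}=C_4\times\R^2\times C_1\times C_4 .
\]
These are the quotients of the $20$-dimensional spaces
\[
V_1=\HH^2\oplus\R^4\oplus\C^2\oplus\C^2,\qquad
V_2=\HH^2\oplus\R^2\oplus\R^2\oplus\HH^2
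\]
by the Hopf groups of the first, third and fourth summands.

In both cases, let $Z_I^+\subset Z_I$ be the subgroup that acts with determinant one on every factor $C_4$. We claim that it has the same orbits in $Y_I$ as $Z_I$. A generic point of $Y_{\{2,3\}}$ is fixed by a conjugate of $\tau_1$ in $K_1\subset Z_{\{2,3\}}$, whose determinant on $C_4$ is $-1$. A generic point of $Y_{\{1\}}$ is fixed by conjugates of $\tau_2$ and $\tau_3$ in $K_2\times K_3\subset Z_{\{1\}}$, whose determinants on the two factors $C_4$ are $(-1,-1)$ and $(1,-1)$. So in each case the isotropy group meets every coset of $Z_I^+$. This proves the claim for generic orbits, and it follows for all orbits by continuity.

By section \ref{sub:hopf}, every isometry of $Y_I$ coming from $Z_I^+$ lifts to the corresponding vector space. Let
\[
G_1\subset\calN_4\times\OO(4)\times\calN_2\times\calN_2,\qquad
G_2\subset\calN_4\times\OO(2)\times\calN_1\times\calN_4
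\]
be the groups of all such lifts, for $I=\{2,3\}$ and $I=\{1\}$ respectively. They are compact. Adding the dimensions of the Hopf groups and of $Z_I$ gives $\dim G_1=5+7=12$ and $\dim G_2=6+6=12$.

\begin{proof}[Proof of (i) and (iii)]
Lemma \ref{lem:reduce} gives $V_1/G_1=X=V_2/G_2$, which is (i).

Each summand $\HH^2$ of $V_i$ is irreducible under $G_i^0$. Indeed, a proper nonzero invariant subspace would be a quaternionic line, and would give a fixed point in $S^4$. But in all three cases $G_i^0$ acts on $\R^5$ as $\SO(3)\times\SO(2)$. The other summands have dimension at most $4$. So a decomposition of $V_i$ into irreducible $G_i^0$-modules has exactly $i$ terms of dimension $8$.

Neither $G_i^0$ fixes a nonzero vector. An orbit equivalence between them would therefore be linear and would preserve invariant subspaces, which is impossible. The orbits of $G_i^0$ are the components of the orbits of $G_i$, so $G_1$ and $G_2$ are not orbit equivalent either.
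\end{proof}

\subsection{The faces}
Let $F_i\subset X$ be the image of the set of points that satisfy the two genericity conditions other than (g$i$), together with
\[
\begin{array}{ll}
qy\bar q\neq0\text{ and }u\in\R\,qy\bar q,&\text{for }i=1,\\
w\text{ and }z\text{ span a line},&\text{for }i=2,\\
s=0,&\text{for }i=3.
\end{array}
\]
Each $F_i$ is connected. Over $F_i$ the space $Y$ is smooth, the isotropy group in $K_i$ is $\OO(2)$, and the nontrivial part of the slice is the standard $\R^2$. So $F_i$ lies in a face.

At any other nongeneric point, either two genericity conditions fail, or $w=z=0$, or $qy\bar q=0$. All these sets have codimension at least two in $X$. For the last one, note that the orbit of $(u,q,y)$ then depends on two norms, instead of three norms and an angle. Therefore $X$ has no faces besides those containing $F_1,F_2,F_3$. We write $(m_1,m_2,m_3)$ for the multiplicities of a realization on these three sets.

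The Hopf groups act freely over the $F_i$, and the principal isotropy groups of $G_1$ and $G_2$ are finite. So for our two representations $m_i$ is the dimension of the isotropy group in $Z_I$. This is $0$ for $i\in I$ and $1$ for $i\notin I$. Thus the multiplicities are
\begin{equation}\label{eq:mult}
(1,0,0)\ \text{ for }V_1,\qquad (0,1,1)\ \text{ for }V_2.
\end{equation}

\begin{lem}\label{lem:mult}
Every realization of $X$ has $(m_1,m_2)\neq(0,0)$ and $(m_2,m_3)\neq(1,0)$.
\end{lem}

\begin{proof}
We compute two tangent cones in the model
\[
Y_{\{1,2,3\}}=C_3\times\R^2\times C_1\times C_2,
\]
where $u,w,q,y,z$ lie in planes and $s\in\R$.

First take a point with $u=w=0$ and with $q,y,z,s$ all nonzero. Its isotropy group acts on $C_3$ by reflecting $u$ in the line through $qy\bar q$ and, independently, $w$ in the line through $z$. It acts trivially on the four-dimensional normal space to the orbit in the other factors. So the tangent cone of $X$ is $\R^4\times C_3/\Gamma$, and its faces lead into $F_1$ and $F_2$. In any realization of $X$, the slice over this point therefore gives a realization of $C_3/\Gamma$ with multiplicities $m_1,m_2$. Proposition \ref{prop:first} proves the first claim.

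Now take a point satisfying (g1), with $w=z=0$ and $s=0$. Its isotropy group acts as $\OO(2)\times\OO(1)$ on $(w;z,s)$ and trivially on the remaining normal directions. The tangent cone is $\R^4\times D$, with $D'$ leading into $F_2$ and $D''$ into $F_3$. Proposition \ref{prop:second} proves the second claim.
\end{proof}

\subsection{Minimality}
Let $\Sigma=S(V_1)/G_1$. Since $V_1$ has no nonzero fixed vectors, $\Sigma$ is the quotient of the unit sphere in every realization of $X$. Write $n_i$ for the number of times in $(0,\pi]$ at which a trajectory meets $F_i$.

\begin{lem}\label{lem:count}
Some trajectory has $n_2\geq n_3$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:traj} we can choose a trajectory with $n_2>0$. By the dimension count in that lemma, we may also assume that its nongeneric points all lie in $F_1\cup F_2\cup F_3$. Lift it to a good geodesic $\gamma$ in $S(V_1)$.

On $V_1$, the coordinates $w,z\in\R^2$ and $s\in\R$ are quadratic forms. The times in $F_3$ are the zeros of $s\circ\gamma$, which does not vanish identically, so $n_3\leq2$.

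The times in $F_2$ are the zeros of $f\circ\gamma$, where $f=\det(w,z)$ is a quartic form. Hopf maps are submersions away from the origin, so $df\neq0$ over $F_2$. Since $\gamma$ crosses transversally, these zeros are simple. The function $f\circ\gamma$ has period $\pi$, so $n_2$ is even. Hence $n_2\geq2$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $(G,V)$ realize $X$ with multiplicities $(m_1,m_2,m_3)$. Along the trajectory of Lemma \ref{lem:count}, formulas \eqref{eq:compare} and \eqref{eq:mult} give
\begin{align}
\dim V-20&=n_1(m_1-1)+n_2m_2+n_3m_3,\label{eq:one}\\
\dim V-20&=n_1m_1+n_2(m_2-1)+n_3(m_3-1).\label{eq:two}
\end{align}
If $m_1\geq1$, then \eqref{eq:one} gives $\dim V\geq20$. If $m_1=0$, Lemma \ref{lem:mult} gives $m_2\geq1$ and $m_2+m_3\geq2$, and then \eqref{eq:two} gives
\[
\dim V-20\geq n_3(m_2+m_3-2)\geq0.
\]
In either case $\dim G\geq\dim V-\dim X\geq12$. So $G_1$ and $G_2$ are reduced.
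\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
For $0\leq j\leq r$, take the product of $r-j$ copies of $(G_1,V_1)$ and $j$ copies of $(G_2,V_2)$. It realizes $X^r$ with a group of dimension $12r$. By Lemma \ref{lem:split}, any realization $(G,V)$ of $X^r$ is a direct sum of $r$ realizations of $X$. Hence $\dim V\geq20r$ and $\dim G\geq12r$, so all these products are reduced. The identity component of the $j$th one has exactly $r+j$ irreducible summands of dimension $8$, which distinguishes them.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

By Lemma \ref{lem:traj} there is a finite nonempty set of trajectories such that every face is met by one of them in $(0,\pi]$. Let $c_0$ be the average of $2+h(\bg)$ over this set, and let $c_i$ be the average of $n_{F_i}(\bg)$. These are positive rational numbers, chosen using only the metric of $\Sigma$. Averaging the identity of Proposition \ref{prop:index} gives
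\[
\dim V=c_0+c_1m_1+\dots+c_rm_r
\]
for every representation with $S(V)/G=\Sigma$.
\qed

\begin{thebibliography}{11}

\bibitem{AR} Alexandrino, M. M. and Radeschi, M., \emph{Isometries between leaf spaces}, Geom. Dedicata 174 (2015); arXiv:1111.6178.

\bibitem{GG} Gonz\'alez-\'Alvaro, D. and Guijarro, L., \emph{Soft restrictions on positively curved Riemannian submersions}, J. Geom. Anal. 26 (2016).

\bibitem{GL} Gorodski, C. and Lytchak, A., \emph{On orbit spaces of representations of compact Lie groups}, J. Reine Angew. Math. 691 (2014), 61--100. Statements are numbered as in arXiv:1109.1739.

\bibitem{LR} Luna, D. and Richardson, R. W., \emph{A generalization of the Chevalley restriction theorem}, Duke Math. J. 46 (1979), 487--496.

\bibitem{Lyt} Lytchak, A., \emph{Notes on the Jacobi equation}, Differential Geom. Appl. 27 (2009), 329--334.

\bibitem{LT} Lytchak, A. and Thorbergsson, G., \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010), 117--139.

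\bibitem{Men} Mendes, R. A. E., \emph{Lifting isometries of orbit spaces}, Bull. Lond. Math. Soc. 53 (2021); arXiv:2004.00097.

\bibitem{Rad} Radeschi, M., \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. 24 (2014), 1660--1682.

\bibitem{Str} Straume, E., \emph{On the invariant theory and geometry of compact linear groups of cohomogeneity $\leq3$}, Differential Geom. Appl. 4 (1994), 1--23.

\bibitem{Sw} Swartz, E., \emph{Matroids and quotients of spheres}, Math. Z. 241 (2002), 247--269.

\bibitem{Wil} Wilking, B., \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. 17 (2007), 1297--1320.

\end{thebibliography}
\end{document}
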